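\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_\tau}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bcurl}{\overline{\curl}\,}
\newcommand{\bdv}{\overline{\dv}\,}
\newcommand{\bDef}{\overline{\Def}\,}
\title{Incompressible limit of the Einstein-dust system\\ near the static universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the nonlinear evolution of rotating perturbations of Einstein's static dust universe, without symmetry. Perturbations of size $\ep$ that survive until times of order $1/\ep$ obey, in the limit, an incompressible Euler equation on the three-sphere, modified by frame dragging and invariant under arbitrary time-dependent rotations. Although the static universe is unstable at every wavelength, each smooth solution of this equation is followed by exact Einstein-dust spacetimes, on any compact interval of existence and with relative error $O(\ep)$.
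\end{abstract}

\section{Introduction}

We consider a closed universe filled with pressureless matter, with cosmological constant equal to 1. The metric $g$, the four-velocity $u$ and the density $\rho>0$ solve the Einstein-dust system
\[
(ED)\qquad {\rm Ric}-\tfrac12Rg+g=\rho\,u^\flat\otimes u^\flat,\qquad g(u,u)=-1.
\]
Einstein's static universe is the solution $g=-dt^2+g_0$, $u=\dt$, $\rho=2$, where $g_0$ is the metric of the unit sphere $\Sp$.

We give the dust a velocity of size $\ep$ and follow it for times of order $1/\ep$, long enough for a particle to cross the universe. In the slow time $\tau=\ep t$ the motion will be described by
\[
(ME)\qquad \ds m+\mathcal L_vm=-dp,\qquad \dv v=0,\qquad m=v-4\curl^{-2}v,
\]
where $m$ is viewed as a one-form on $\Sp$. We call this the Machian Euler system. Its energy is
\[
\mathcal E=\frac12\int m\cdot v=\int|\Def\curl^{-1}v|^2,
\]
where $\Def$ is the trace-free symmetric gradient.

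\paragraph*{Physical interpretation of the limit}
In the linearized theory vorticity is frozen, gravitational waves oscillate, and density fluctuations of every wavelength grow like $e^t$. This growth is the Jeans instability. It destroys a typical perturbation of size $\ep$ in a time of order $\log(1/\ep)$, before the particles have moved appreciably. Removing the growing modes from the linearized data does not suffice, because the nonlinear terms feed all of them.

Two questions arise. Can an inhomogeneous rotating perturbation live long enough to become nonlinear? If so, what law does it obey? We answer both. The surviving perturbations keep an almost uniform density, and their gravitational potential acts as a pressure. The term $-4\curl^{-2}v$ is the dragging of inertial frames, which here has the same size as the velocity.

\paragraph*{Geometric interpretation of the limit}
The operator $1-4\curl^{-2}$ vanishes exactly on the Killing fields. Thus $(ME)$ is the geodesic equation, in the sense of Arnold \cite{Ar}, on the group of volume preserving diffeomorphisms of $\Sp$ modulo $SO(4)$. If $\Phi(\tau)$ is the flow of a solution, so is $\mathcal R(\tau)\circ\Phi(\tau)$ for every smooth path of rotations $\mathcal R$ starting at the identity. Only relative motion is determined. A mechanics of the kind advocated by Barbour and Bertotti \cite{BB} to express Mach's principle is therefore obtained as a limit of general relativity.

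\paragraph*{Related results}
Earlier work falls into four groups.

- The static universe. Eddington \cite{Ed} found the homogeneous instability. The linear theory is due to Harrison \cite{Ha}, Gibbons \cite{Gi}, and Barrow, Ellis, Maartens and Tsagas \cite{BEMT}, who stress the importance of nonlinear effects and leave them open. The exact rotating universes of Ozsv\'ath and Sch\"ucking \cite{OS} are homogeneous.

- Frame dragging. The linear relation between $m$ and $v$, and its Machian meaning, are known from the linearized momentum constraint: see Lynden-Bell, Katz and Bi\v c\'ak \cite{LKB} and Schmid \cite{Sc}. At that order the vorticity does not evolve.

- Nonlinear Einstein-fluid systems. Stability theorems such as \cite{HS,BFW} draw their decay from the expansion, which is absent here. The Newtonian limit \cite{Ol} concerns weak fields, where frame dragging is a higher order correction. We use Friedrich's Lagrangian reduction \cite{Fr}. As in Had\v zi\'c and Speck \cite{HS}, we differentiate along $u$ and recover the other derivatives elliptically.

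- Singular limits of fluids. In the incompressible limits of Ebin \cite{Eb} and Klainerman and Majda \cite{KM} the fast modes oscillate. From Browning and Kreiss \cite{BK} we take the idea of propagating bounds on time derivatives. From Loeper's treatment of cold plasmas \cite{Lo} we take the splitting into the vorticity, which does not see the large terms, and a constant $2\times2$ system for the divergence and the density. That system is a rotation for a plasma and a saddle for dust.

\paragraph*{Results}
Theorem \ref{main} shows that every smooth solution of $(ME)$ on $[0,T]$ is realized by exact solutions of $(ED)$ on $[0,T/\ep]$. One scalar function in the data has to be tuned, and Corollary \ref{tuning} shows that the precision required is exponential. Theorem \ref{nonprep} gives the converse: solutions that remain $O(\ep)$ perturbations for such times follow $(ME)$, even in the presence of gravitational waves of size $\ep$.

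We know of no earlier nonlinear result without symmetry on this time scale, and we have not met $(ME)$ in the literature. We do not claim that the spacetimes stay near the static one for all time.

Section 2 concerns the limit system and Section 3 the Einstein-dust system.

\subsection{Notation}
We fix a smooth oriented orthonormal frame $f_1,f_2,f_3$ of $\Sp$. Tensors are identified with their components in an orthonormal frame, and $\|\cdot\|_k$ is the $H^k(\Sp)$ norm of the components. Integrals are taken against the volume of $g_0$ unless another measure is shown.

The alternating symbol is $\eta_{abc}$. For a trace-free symmetric tensor $S$ we set $(\dv S)_b=\nabla_aS_{ab}$, and $\curl S$ is the symmetric part of $\eta_{cda}\nabla_cS_{db}$.

\section{The Machian Euler system}

On divergence-free fields of $\Sp$, $\curl$ is self-adjoint and invertible, with eigenvalues $\pm2,\pm3,\dots$ The eigenfields for $\pm2$ span the Killing fields.

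\begin{lemma}\label{sphere}
Let $Z$ be divergence-free and $S$ trace-free symmetric on $\Sp$. Then
\begin{gather}
\dv\Def Z=\tfrac12(4-\curl^2)Z,\qquad \curl\Def Z=\tfrac12\Def\curl Z,\label{id}\\
\int3|S|^2+|\nabla S|^2=\int|\curl S|^2+\tfrac32|\dv S|^2.\label{boch}
\end{gather}
For $\lambda\in\{-1,0,1\}$ and $k\ge0$,
\begin{equation}\label{ell}
\|S\|_{k+1}\le C_k\big(\|\curl S-\lambda S\|_k+\|\dv S\|_k\big).
\end{equation}
\end{lemma}

{\bf Proof.} We have $[\nabla_a,\nabla_b]Z_c=\delta_{ac}Z_b-\delta_{bc}Z_a$. This gives $\curl^2Z=-\nabla_a\nabla_aZ+2Z$ and $2\dv\Def Z=\nabla_a\nabla_aZ+2Z$, hence the first identity. In the second, the commutator terms are antisymmetric and drop out.

The tensor $\eta_{cda}\nabla_cS_{db}$ has antisymmetric part $\frac12\eta_{abc}(\dv S)_c$. Its squared norm is therefore
\[
|\curl S|^2+\tfrac12|\dv S|^2=|\nabla S|^2-\nabla_cS_{db}\nabla_dS_{cb}.
\]
Integrating by parts and using $[\nabla_c,\nabla_d]S_{cb}=3S_{db}$ gives (\ref{boch}). Since $|\curl S|^2\le2|\curl S-\lambda S|^2+2|S|^2$, we get (\ref{ell}) for $k=0$. The other cases follow by elliptic regularity. \hfill$\Box$

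\medskip
{\it Remark.} The system $(ME)$ has smooth local solutions for all smooth divergence-free data. It reads $\ds\Omega+[v,\Omega]=0$, with $\Omega=\curl v-4\curl^{-1}v$. Modulo Killing fields, $\Omega\mapsto v$ has order $-1$, so the usual existence proof for the Euler equation applies.

One only has to check that the Killing part of $\Omega$ stays zero. For a Killing field $Z$, the operator $[Z,\cdot]$ is skew and commutes with $\curl$, so $\int m\cdot[Z,v]=0$. Hence that part solves a linear homogeneous differential equation. Note also that every eigenfield of $\curl$ is a steady solution.

\section{The Einstein-dust system}

We write $\rho=2+\ep r$. The expansion, shear and vorticity vector of $u$ are denoted by $\ep\theta$, $\ep\sigma$, $\ep\omega$. The electric and magnetic parts of the Weyl tensor relative to $u$ are $\ep E$, $\ep H$. Conventions are those of \cite{EE}.

\subsection{Result}

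\begin{theo}\label{main}
Let $s\ge4$ be an integer and $v$ a smooth solution of $(ME)$ on $[0,T]\times\Sp$. There are $\ep_0>0$ and $C$ such that, for $0<\ep<\ep_0$, the system $(ED)$ has a smooth solution on $[0,T/\ep]\times\Sp$ with
\[
u=\dt+\ep\,v(\ep t,\cdot)
\]
and, for all $t\in[0,T/\ep]$,
\begin{gather*}
\|g+dt^2-g_0\|_s\le C\ep,\qquad \|(r,\theta,E)\|_s\le C\ep,\\
\|\sigma-\Def v\|_s+\|\omega-\tfrac12\curl m\|_s+\|H-2\Def\curl^{-1}v\|_s\le C\ep.
\end{gather*}
Here $v$ and $m$ are taken at time $\ep t$, and components refer to $\dt,f_1,f_2,f_3$.
\end{theo}

In particular $\rho=2+O(\ep^2)$, and the trajectories of $v$, run at speed $\ep$, are geodesics of $g$.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Heuristics}
To leading order, along each particle path,
\[
\dt\omega=0,\qquad \dt r=-2\theta,\qquad \dt\theta=-r/2.
\]
Thus $r+2\theta$ decays and can be controlled from the initial time, while $r-2\theta$ grows and must be prescribed at the final time. The fields $(\sigma,E,H)$ have the conserved but indefinite energy $\int|E|^2+|H|^2-|\sigma|^2$. The constraints and (\ref{boch}) make it coercive once $\theta$ and $\omega$ are known.

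If the fast motion is absent, $(\sigma,H)$ is an elliptic function of $\omega$, and transport of the vorticity gives $(ME)$. The condition at the final time is met by Hadamard's graph transform. We apply it to exact solutions only, so the constraints are never violated.

\subsubsection{Reformulation in a comoving frame}
The flow lines of dust are geodesics. We take coordinates in which $u=\dt$, and an orthonormal frame orthogonal to $u$ and parallel along it:
\[
e_a=L_{ab}f_b+\ep\alpha_a\dt,\qquad \Gamma_{abc}=g(\nabla^g_{e_a}e_b,e_c).
\]
If $e^a$ are the one-forms on $\Sp$ dual to the fields $L_{ab}f_b$, then
\begin{equation}\label{metric}
g=-(dt-\ep\alpha_ae^a)^2+e^a\otimes e^a.
\end{equation}
The unknowns are $X=(L,\alpha,\Gamma)$ and $U=(r,\theta,\omega,\sigma,E,H)$.

On frame components, the covariant derivative orthogonal to $u$ is
\[
D_a=\nabla_a+\ep\alpha_a\dt,\qquad \nabla_a=L_{ab}f_b+(\text{terms linear in }\Gamma).
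\]
The operators $\dv,\curl,\Def$ are built from $\nabla$, or from $D$ when they carry that subscript.

Put $B_{ab}=\frac13\theta\delta_{ab}+\sigma_{ab}+\eta_{abc}\omega_c$. The identities $[u,e_a]=-\ep B_{ab}e_b$ and $g(R(u,e_a)e_b,e_c)=\ep\eta_{bcd}H_{ad}$ give
\begin{equation}\label{X}
\dt L=-\ep BL,\quad \dt\alpha=-\ep B\alpha,\quad \dt\Gamma_{abc}=\ep(\eta_{bcd}H_{ad}-B_{ad}\Gamma_{dbc}).
\end{equation}
We abbreviate this as $\dt X=\ep\mathcal F(X,U)$. The Ricci and Bianchi identities \cite[Section 2.2]{EE} give the evolution equations
\begin{equation}\label{U}
\begin{aligned}
\dt r&=-2\theta+\ep Q_1,&\qquad \dt\sigma&=-E+\ep Q_4,\\
\dt\theta&=-\tfrac12r+\ep Q_2,& \dt E&=\curl_DH-\sigma+\ep Q_5,\\
\dt\omega&=\ep Q_3,& \dt H&=-\curl_DE+\ep Q_6,
\end{aligned}
\end{equation}
and the constraints
\begin{equation}\label{C}
\begin{aligned}
\dv_D\sigma&=\tfrac23D\theta-\curl_D\omega,&\qquad \dv_DE&=\tfrac13Dr+\ep Q_7,\\
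\curl_D\sigma&=H+\Def_D\omega,& \dv_DH&=-2\omega+\ep Q_8.
\end{aligned}
\end{equation}
The $Q_i$ are quadratic forms in $U$ with constant coefficients. We need only that $Q_3=\sigma\omega-\frac23\theta\omega$ and that $Q_1,\dots,Q_4$ do not involve $E,H$.

We use the following standard facts \cite{Fr,Ka}. As long as $L$ is invertible and $\ep|\alpha|$ is small, (\ref{X})--(\ref{U}) is symmetric hyperbolic. It has unique local solutions in $C_tH^s$. They depend continuously on the data, preserve smoothness, and continue while the $H^s$ norm is bounded.

If the data come from a smooth solution of Einstein's constraint equations, the solution satisfies (\ref{C}) and (\ref{metric}) solves $(ED)$. Indeed, the set of times up to which this holds is closed by continuity, and open by the local existence theorem for $(ED)$ \cite{CB} and uniqueness. The same then holds for $H^s$ limits of such data. By the same approximation, the estimates below need only be proved for smooth solutions.

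\paragraph*{The limit flow}
Let $\Phi(\tau)$ be the flow of $v$ and $\bar h=\Phi^*g_0$. Define a frame by
\[
\ds\bar e_a=-\bar B_{ab}\bar e_b,\quad \bar e_a(0)=f_a,\qquad \bar B_{ab}=\Phi^*(\Def v+\tfrac12dm)(\bar e_a,\bar e_b).
\]
It stays orthonormal for $\bar h$, since $\ds\bar h=2\Phi^*\Def v$. Write $\bar e_a=\bar L_{ab}f_b$. As $\Phi$ preserves volume, $\det\bar L=1$.

Let $\bar\Gamma$ be the coefficients of the Levi-Civita connection $\bar\nabla$ of $\bar h$ in this frame. Let $\bar\alpha$ solve $\ds\bar\alpha=-\bar B\bar\alpha$ with $\bar\alpha(0)=m(0)$. Set $\bar X=(\bar L,\bar\alpha,\bar\Gamma)$, and let $\bar U$ consist of the components of
\[
\Phi^*\big(0,\ 0,\ \tfrac12\curl m,\ \Def v,\ 0,\ 2\Def\curl^{-1}v\big).
\]
Barred operators are built from $\bar\nabla$. Lemma \ref{sphere} applies to them, uniformly in $\tau$.

\begin{lemma}\label{ref}
We have $\ds\bar X=\mathcal F(\bar X,\bar U)$, $\ds\bar\omega=Q_3(\bar U)$, and
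\begin{equation}\label{stat}
\bdv\bar\sigma=-\bcurl\bar\omega,\quad \bcurl\bar\sigma=\bar H+\bDef\bar\omega,\quad \bcurl\bar H=\bar\sigma,\quad \bdv\bar H=-2\bar\omega.
\end{equation}
\end{lemma}

{\bf Proof.} The relations (\ref{stat}) follow from (\ref{id}). By $(ME)$, $\Phi^*dm$ does not depend on $\tau$, and differentiating its components gives $\ds\bar\omega=\bar\sigma\bar\omega$.

The variation formula for the Levi-Civita connection gives
\[
\ds\bar\Gamma_{abc}+\bar B_{ad}\bar\Gamma_{dbc}=\bar\nabla_b\bar\sigma_{ca}-\bar\nabla_c\bar\sigma_{ba}-\eta_{bcd}\bar\nabla_a\bar\omega_d.
\]
The contraction of the right side with $\frac12\eta_{bcd}$ is $\eta_{bcd}\bar\nabla_b\bar\sigma_{ca}-\bar\nabla_a\bar\omega_d$. Its symmetric part is $\bcurl\bar\sigma-\bDef\bar\omega=\bar H$. Its antisymmetric part is $\frac12\eta_{dae}(\bdv\bar\sigma+\bcurl\bar\omega)_e=0$. \hfill$\Box$

\medskip
Barred quantities are from now on evaluated at $\tau=\ep t$. By the lemma, $(\bar X,\bar U)$ solves (\ref{X})--(\ref{U}) up to an error $O(\ep)$ in $H^s$. Put
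\[
d(t)=\|X-\bar X\|_s+\|U-\bar U\|_s.
\]
A solution of (\ref{X})--(\ref{C}) is called {\it admissible} on $[0,t_1]$, where $t_1\le T/\ep$, if $d\le\delta$ there. The number $\delta\le1$ is small and depends only on $v,T,s$. We assume $\ep\le\delta$. Constants $C$ depend only on $v,T,s$, and not on $\delta$.

For an admissible solution, the coefficients of $\nabla-\bar\nabla$ are $O(\delta)$ in $H^s$. Hence (\ref{ell}) also holds for $\nabla$ when $k\le s-1$.

\paragraph*{A family of initial data}
Let $\kappa$ be a function with $\|\kappa\|_{s+2}\le1$. On the initial slice, with future unit normal $\mathbf n$, we prescribe the metric $g_0$ and the second fundamental form
\[
K=\nabla^g\mathbf n=\ep\big(4\Def\curl^{-2}v(0)+\kappa g_0\big).
\]
Write $u=\gamma\mathbf n+A$ with $\gamma=(1+|A|^2)^{1/2}$. By (\ref{id}), Einstein's constraint equations are
\[
\rho\gamma^2=2+\tfrac12\big((\tr K)^2-|K|^2\big),\qquad \rho\gamma A=d\tr K-\dv K=2\ep\,(m(0)+d\kappa).
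\]
For small $\ep$ they are solved pointwise, with $\rho=2+O(\ep^2)$ and $A=\ep(m(0)+d\kappa)+O(\ep^3)$. We take the boosted frame $e_a=f_a+A_a(\mathbf n+u)/(1+\gamma)$.

Since $u$ and $e_a$ are parallel along $u$, the quantities $B$ and $\Gamma$ are computed from derivatives tangent to the slice. The Gauss--Codazzi equations give $E$ and $H$. So $(X,U)(0)$ is a smooth function of $\ep$, of the point, and of $\kappa,\nabla\kappa,\nabla^2\kappa$. At $\ep=0$ we find
\begin{gather*}
(L,\Gamma)=(\bar L,\bar\Gamma)(0),\qquad \alpha=m(0)+d\kappa,\qquad r=0,\qquad E=0,\\
H=\bar H(0),\qquad B=\bar B(0)+\nabla^2\kappa+\kappa g_0.
\end{gather*}
Therefore
\begin{equation}\label{data}
d(0)\le C(\|\kappa\|_{s+2}+\ep),\qquad (r-2\theta)(0)=-2(\Delta+3)\kappa+\ep R(\kappa).
\end{equation}
On the unit ball of $H^{s+2}$, the maps $\kappa\mapsto R(\kappa)$ and $\kappa\mapsto(X,U)(0)$ are bounded in $H^s$. They are Lipschitz from $H^{s+2}$ to $H^s$ and from $H^3$ to $H^1$. All these bounds are uniform in $\ep$.

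\paragraph*{The growing mode}
The operator $\Delta+3$ has a kernel, spanned by the four coordinate functions of $\Sp\subset\mathbb R^4$. Let $P(\tau)$ be the $L^2$ projection onto the span of their pull-backs by $\Phi(\tau)$. It is smoothing and depends smoothly on $\tau$. We always impose $P(0)\kappa=0$.

With $P=P(\ep t)$, set
\[
w=r+2\theta,\qquad z=(1-P)(r-2\theta).
\]
Then
\begin{equation}\label{wz}
\dt w=-w+\ep(Q_1+2Q_2),\qquad \dt z=z+\ep\mathcal N,
\end{equation}
where $\mathcal N=(1-P)(Q_1-2Q_2)-(\ds P)(r-2\theta)$. For admissible solutions $\|\mathcal N\|_s\le C$.

The four missing modes are fixed by an integral constraint of Traschen's type \cite{Tr}. A function $\psi$ in the range of $P$ satisfies $\bar\nabla^2\psi=-\psi\bar h$. Hence, for arbitrary fields $\sigma,\theta,\omega$ with $\sigma$ trace-free,
\[
\int\big(\bdv\sigma-\tfrac23\bar\nabla\theta+\bcurl\omega\big)\cdot\bar\nabla\psi=-2\int\theta\psi.
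\]
Since $r-2\theta=z+Pw-4P\theta$, we obtain for $k\le s$
\begin{equation}\label{scalar}
\|(r,\theta)\|_k\le C\big(\|w\|_k+\|z\|_k+\|\bdv\sigma-\tfrac23\bar\nabla\theta+\bcurl\omega\|_0\big).
\end{equation}
This is a linear estimate, so it applies to differences of solutions too.

\subsubsection{Energy estimates}

\begin{lemma}\label{energy}
Let $(X,U)$ be admissible, with $\delta$ small. Suppose that trace-free symmetric tensors $\sigma',E',H'$ satisfy
\begin{gather*}
\dt\sigma'+E'=F_1,\qquad \dt E'-\curl_DH'+\sigma'=F_2,\qquad \dt H'+\curl_DE'=F_3,\\
\curl\sigma'-H'=G_1,\qquad \dv\sigma'=G_2.
\end{gather*}
Then $n=\|\sigma'\|_1+\|E'\|_0+\|H'\|_0$ obeys
\[
n(t)^2\le C\Big(n(0)^2+\|G(t)\|_0^2+\int_0^t\big(\ep n^2+n\|F\|_0\big)\,dt'\Big).
\]
\end{lemma}

{\bf Proof.} Put $q=\frac12(|E'|^2+|H'|^2-|\sigma'|^2)$ and $Z_c=\eta_{cda}E'_{ab}H'_{db}$. Then
\[
\dt q-D_cZ_c=E'\cdot F_2+H'\cdot F_3-\sigma'\cdot F_1.
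\]
Because $u$ is geodesic, the spacetime divergence of $qu-Z_ce_c$ is $\dt q+\ep\theta q-D_cZ_c$. By (\ref{metric}) the volume form of $g$ is $dt\wedge d\mu$, where $d\mu$ has density $1/\det L=1+O(\delta)$. The divergence theorem gives
\[
\Big|\frac{d}{dt}\int(q-\ep\alpha\cdot Z)\,d\mu\Big|\le C(\ep n^2+n\|F\|_0).
\]

Now apply (\ref{boch}) for $\bar\nabla$ to $\sigma'$:
\[
3\|\sigma'\|_0^2+\|\bar\nabla\sigma'\|_0^2\le\tfrac32\|H'\|_0^2+C\|G\|_0^2+C\delta^2\|\sigma'\|_1^2.
\]
For small $\delta$ this yields $\|\sigma'\|_0^2\le\frac35\|H'\|_0^2+C\|G\|_0^2$ and $\|\sigma'\|_1\le C(\|H'\|_0+\|G\|_0)$. Hence
\[
n^2\le C\int(q-\ep\alpha\cdot Z)\,d\mu+C\|G\|_0^2,
\]
and the lemma follows. \hfill$\Box$

\begin{prop}\label{apriori}
Let $\nu\ge\ep$. Suppose that the solution with datum $\kappa$ is admissible on $[0,t_1]$, and that $\|\kappa\|_{s+2}\le\nu$ and $\|z(t_1)\|_s\le\nu$. Then $d\le C\nu$ on $[0,t_1]$.
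\end{prop}

{\bf Proof.} Let
\[
M(t)=\sup_{[0,t]}\big(\|X-\bar X\|_s+\|\omega-\bar\omega\|_s\big).
\]
We bound everything by $\nu+M$, and estimate $M$ last.

\medskip
- Step 1: density and expansion. Integrating (\ref{wz}) forward for $w$ and backward for $z$ gives $\|w\|_s+\|z\|_s\le C\nu$. By the first constraint, the last term in (\ref{scalar}) involves only $(D-\bar\nabla)(\sigma,\theta,\omega)$, which is $O(M+\ep)$. Thus
\begin{equation}\label{rtheta}
\|(r,\theta)\|_s\le C(\nu+M).
\end{equation}

- Step 2: time derivatives. Write $U_j=\dt^jU$, likewise for its components, and set
\[
V=\sum_{j=1}^s\|U_j\|_{s-j}.
\]
We use the product rule $H^a\cdot H^b\subset H^{a+b-s}$, valid for $a,b\le s\le a+b$. The equations give $V\le C$, and then
\begin{gather*}
\|\dt X\|_s\le C\ep,\qquad \|\dt^jX\|_{s+1-j}\le C\ep(V+\ep)\quad(2\le j\le s),\\
\|\dt^jQ_i\|_{s-j}\le CV\quad(1\le j\le s).
\end{gather*}

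In the commutator $[\dt^j,D]U$, each term contains a factor $\dt^iX$ with $i\ge1$. If $i\ge2$, the term is $O(\ep(V+\ep))$ in $H^{s-j}$. If $i=1$, it is bounded by $C\ep(\|U_{j-1}\|_{s-j+1}+\ep)$.

Consequently $U_j$ solves (\ref{U})--(\ref{C}) with the $Q_i$ removed, up to errors whose $H^{s-j}$ norm is
\begin{equation}\label{err}
O(\ep)\ \text{ for }0\le j\le s,\qquad O(\ep(V+\ep))\ \text{ for }2\le j\le s.
\end{equation}
The equations for $r,\theta,\omega$ contain no space derivatives. With (\ref{rtheta}) they give
\begin{equation}\label{ode}
\|(r_j,\theta_j,\omega_j)\|_{s+1-j}\le C(\nu+M),\qquad 1\le j\le s.
\end{equation}

- Step 3: elliptic estimates. Let $0\le j\le s-1$. Replacing $D$ by $\nabla$ costs $O(\ep)$ in $H^{s-j-1}$. Up to such errors,
\begin{equation}\label{divcurl}
\begin{aligned}
\curl E_j&=-H_{j+1},& \dv E_j&=\tfrac13\nabla r_j,\\
(\curl\mp1)(\sigma_j\pm H_j)&=\Def\omega_j\pm E_{j+1},&\quad \dv H_j&=-2\omega_j,\\
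\dv\sigma_j&=\tfrac23\nabla\theta_j-\curl\omega_j.
\end{aligned}
\end{equation}
For $1\le j\le s-1$, (\ref{ell}) and (\ref{ode}) give
\[
\|U_j\|_{s-j}\le C\big(\|U_{j+1}\|_{s-j-1}+\nu+M\big).
\]
By descending induction,
\begin{equation}\label{V}
V\le C(n+\nu+M),\qquad n=\|\sigma_s\|_1+\|E_s\|_0+\|H_s\|_0.
\end{equation}

- Step 4: the wave energy. We apply Lemma \ref{energy} to $(\sigma_s,E_s,H_s)$. By (\ref{err}), $\|F\|_0\le C\ep(V+\ep)$. The equations for $\theta,\omega,\sigma$ show that $\dt^{s+1}(\theta,\omega,\sigma)$ is bounded in $L^2$. So (\ref{C}), (\ref{err}) and (\ref{ode}) give $\|G\|_0\le C(\nu+M)$.

At $t=0$, (\ref{data}) and Lemma \ref{ref} give $\|U_1\|_{s-1}\le C\nu$. The equations also give
\[
\|U_{j+1}\|_{s-j-1}\le C(\|U_j\|_{s-j}+\ep),\qquad \|\sigma_s\|_1\le\|E_{s-1}\|_1+C\ep.
\]
Hence $n(0)\le C\nu$.

Using (\ref{V}), the monotonicity of $M$ and $\ep t\le T$, we find
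\[
n(t)^2\le C(\nu+M(t))^2+C\ep\int_0^tn^2\,dt'.
\]
Gronwall's lemma yields $n+V\le C(\nu+M)$.

\medskip
- Step 5: the slow variables. Take $j=0$ in (\ref{divcurl}) and subtract (\ref{stat}). The new terms $(\nabla-\bar\nabla)\bar U$ are $O(M)$ in $H^{s-1}$. So (\ref{ell}) gives $\|U-\bar U\|_s\le C(\nu+M)$.

By Lemma \ref{ref}, $\|\dt(X-\bar X)\|_s+\|\dt(\omega-\bar\omega)\|_s\le C\ep d$. Therefore
\[
M(t)\le C\nu+C\ep\int_0^t(\nu+M)\,dt'.
\]
Thus $M\le C\nu$, and $d\le C\nu$. \hfill$\Box$

\medskip
We next compare two solutions. Their difference is denoted by brackets.

\begin{prop}\label{diff}
Let $\delta$ be small, and let two solutions from our family of data be admissible on $[0,t_1]$. Then
\[
N=\|[r,\theta,\omega,\sigma]\|_1+\|[E,H]\|_0
\]
satisfies
\[
N(t)\le Ce^{(t-t_1)/2}\|[z](t_1)\|_1,\qquad \|[\kappa]\|_3\le Ce^{-t_1/2}\|[z](t_1)\|_1.
\]
\end{prop}

{\bf Proof.} Put $\xi=\|[X]\|_0$ and $Y=e^{-t_1/2}\|[z](t_1)\|_1$. For a function $\varphi\ge0$, let $\varphi^*=\sup_{[0,t_1]}e^{-t/2}\varphi(t)$.

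As $Q_1,\dots,Q_4$ do not involve $E,H$, their differences and $[\mathcal N]$ are $O(N)$ in $H^1$. Backward integration of (\ref{wz}) gives
\[
\|[z]\|_1^*\le Y+C\ep N^*.
\]
Since $P(0)[\kappa]=0$, (\ref{data}) implies for small $\ep$
\begin{equation}\label{init}
N(0)+\xi(0)\le C\|[\kappa]\|_3\le C\|[z](0)\|_1\le C(Y+\ep N^*).
\end{equation}
We have $\|\dt[X]\|_0\le C\ep(N+\xi)$. Forward integration of the equations for $X,w,\omega$ then gives
\begin{equation}\label{fwd}
\xi^*+\|[w,\omega]\|_1^*\le C(Y+\ep N^*).
\end{equation}

Now subtract the constraints. Both solutions are bounded in $W^{1,\infty}$, so a difference of coefficients costs $O(\xi)$ in $L^2$. Moreover $\|\dt[\theta,\omega,\sigma]\|_0\le CN$. The last term of (\ref{scalar}), for the difference, is thus $O(\delta N+\xi)$. Hence
\begin{equation}\label{rt2}
\|[r,\theta]\|_1^*\le C(Y+\delta N^*).
\end{equation}

Apply Lemma \ref{energy} to $[\sigma,E,H]$, with the operators of the first solution. For the same reasons,
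\[
\|F\|_0\le C(\ep N+\xi),\qquad \|G\|_0\le C\big(\|[\theta,\omega]\|_1+\ep N+\xi\big).
\]
Multiply the inequality of the lemma by $e^{-t}$ and use (\ref{init})--(\ref{rt2}). Adding the squares of (\ref{fwd}) and (\ref{rt2}), we get
\[
(N^*)^2\le C\big(Y^2+YN^*+\delta(N^*)^2\big).
\]
For small $\delta$ this gives $N^*\le CY$. The bound on $[\kappa]$ follows from (\ref{init}). \hfill$\Box$

\subsubsection{Selection of the initial data}
We now fix $\delta$. For small $\ep$, write $T/\ep=J\ell$ with $J$ an integer and $1\le\ell\le2$. Put $t_j=j\ell$, $P_j=P(\ep t_j)$, and
\[
\mathcal B_j=\{\zeta\in H^s:\ P_j\zeta=0,\ \|\zeta\|_s\le b\ep\}.
\]
This set is complete for the $H^1$ distance. The constant $b\ge1$ is chosen below, and $\ep_0$ is chosen after $b$.

We prove by induction on $j\le J$ that for each $\zeta\in\mathcal B_j$ there is a datum $\kappa$, with $\|\kappa\|_{s+2}\le C_0b\ep$, whose solution is admissible on $[0,t_j]$ and satisfies $z(t_j)=\zeta$. The constant $C_0\ge1$ does not depend on $j$.

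For $j=0$, (\ref{data}) reduces the problem to
\[
\kappa=\tfrac12(\Delta+3)^{-1}\big(\ep(1-P_0)R(\kappa)-\zeta\big).
\]
The right side is a contraction of the unit ball of $H^{s+2}\cap\ker P_0$, and its fixed point has norm at most $C_0b\ep$. The datum is admissible by (\ref{data}).

Assume the statement for some $j<J$, and take the solution attached to $\zeta\in\mathcal B_j$. Proposition \ref{apriori} gives $d(t_j)\le Cb\ep$. The pair $(\bar X,\bar U)$ solves the system up to $O(\ep)$. The usual estimate for symmetric hyperbolic systems, on an interval of length at most 2, therefore extends the solution to $t_{j+1}$ with $d\le Cb\ep\le\delta$. So it remains admissible, and
\[
z(t_{j+1})=e^\ell\zeta+\ep I(\zeta),\qquad I(\zeta)=\int_{t_j}^{t_{j+1}}e^{t_{j+1}-t}\mathcal N\,dt.
\]
We have $\|(1-P_j)I\|_s\le C_1$, with $C_1$ independent of $b$ and $j$. We choose $b=\max(1,C_1)$.

For two values of $\zeta$, Proposition \ref{diff} on $[0,t_{j+1}]$ gives
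\[
\|[I]\|_1\le C\|[z](t_{j+1})\|_1\le C\big(\|[\zeta]\|_1+\ep\|[I]\|_1\big).
\]
Thus $I$ is Lipschitz in $H^1$, uniformly in $j$ and $\ep$.

Given $\zeta'\in\mathcal B_{j+1}$, consider the map
\[
\zeta\longmapsto e^{-\ell}(1-P_j)\big(\zeta'-\ep I(\zeta)\big).
\]
Since $P_{j+1}\zeta'=0$ and $P_j-P_{j+1}=O(\ep)$, its values have $H^s$ norm at most $e^{-1}(2+C\ep)b\ep\le b\ep$. It maps $\mathcal B_j$ into itself and is a contraction in $H^1$.

At its fixed point, $\chi=z(t_{j+1})-\zeta'$ satisfies $\chi=P_j\chi$ and $P_{j+1}\chi=0$. Hence $\chi=(P_j-P_{j+1})\chi$, which forces $\chi=0$. The new datum is one of the previous ones, so its bound is unchanged. This completes the induction.

\medskip
Take $j=J$ and $\zeta=0$. By Proposition \ref{apriori}, the corresponding solution satisfies $d\le C\ep$ on $[0,T/\ep]$. By continuous dependence, this remains true when $\kappa$ is replaced by a close enough smooth function $\kappa_\ep$ with $P_0\kappa_\ep=0$. The spacetime is then smooth.

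Finally, change coordinates by $(t,x)\mapsto(t,\Phi(\ep t,x))$. The field $\dt$ becomes $\dt+\ep v$. Formula (\ref{metric}), the bound $d\le C\ep$ and the definition of $(\bar X,\bar U)$ give the estimates of Theorem \ref{main}. \hfill$\Box$

\medskip
The last estimate of Proposition \ref{diff} shows that the tuning cannot be avoided.

\begin{cor}\label{tuning}
If the solution with datum $\kappa$ is admissible on $[0,t_1]$, then $\|\kappa-\kappa_\ep\|_3\le Ce^{-t_1/2}$.
\end{cor}

Thus survival until $T/\ep$ determines $\kappa$ up to $O(e^{-T/(2\ep)})$. An error of size $\ep^k$ in $H^3$ ends admissibility by the time $2k\log(1/\ep)+C$.

\subsection{Non-prepared initial data}

We now drop the special form of the data and show that no other slow dynamics can occur. Let $(X^\ep,U^\ep)$ be any solutions of (\ref{X})--(\ref{C}) on $[0,T/\ep]$ that are bounded in $L^\infty_tH^s$, uniformly in $\ep$. We regard them as functions of $\tau$. Assume that $(L^\ep,\Gamma^\ep,\omega^\ep)(0)$ converges to $(\bar L,\bar\Gamma,\bar\omega)(0)$ in $L^2$.

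\paragraph*{Compactness}
The fields $X^\ep$ and $\omega^\ep$ are uniformly Lipschitz in $\tau$, with values in $H^s$. Along a subsequence they converge in $C([0,T],H^{s-1})$ to limits $X^0,\omega^0$, and $U^\ep$ converges weakly-$*$ in $L^\infty([0,T],H^s)$ to some $U^0$.

The derivative $\dt U^\ep=\ep\ds U^\ep$ is bounded in $H^{s-1}$ and tends to 0 in distributions. In every nonlinear term not multiplied by $\ep$, all factors but one converge strongly. So (\ref{U}) and (\ref{C}) give $r^0=\theta^0=0$ and $E^0=0$, together with (\ref{stat}) for $U^0$ and the derivative $\nabla^0$ defined by $X^0$.

The same argument applies to the equations for $X$ and $\omega$, divided by $\ep$. It gives $\ds X^0=\mathcal F(X^0,U^0)$ and $\ds\omega^0=Q_3(U^0)$.

\paragraph*{Identification of the limit}
Let $M_0(\tau)$ be the $H^{s-1}$ norm of $(L^0-\bar L,\Gamma^0-\bar\Gamma,\omega^0-\bar\omega)$. Subtract the two versions of (\ref{stat}), and apply (\ref{ell}) for $\bar\nabla$ with $k=s-2$. Since $(\nabla^0-\bar\nabla)U^0=O(M_0)$ in $H^{s-2}$, we get $\|U^0-\bar U\|_{s-1}\le CM_0$ for almost every $\tau$.

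The equations for $L,\Gamma,\omega$ do not involve $\alpha$. They yield $M_0(\tau)\le C\int_0^\tau M_0$, so $M_0=0$ and $U^0=\bar U$. The limit does not depend on the subsequence, and we have proved the following.

\begin{theo}\label{nonprep}
Let $s\ge4$, and let $v$ be a smooth solution of $(ME)$ on $[0,T]$, with flow $\Phi$. Consider solutions of $(ED)$ on $[0,T/\ep]\times\Sp$ whose variables $(X^\ep,U^\ep)$ are uniformly bounded in $L^\infty_tH^s$. Suppose that $(L^\ep,\Gamma^\ep,\omega^\ep)(0)\to(\bar L,\bar\Gamma,\bar\omega)(0)$ in $L^2$. Then, as functions of $\tau=\ep t$:
\begin{enumerate}
\item The metric $e^a\otimes e^a$ on the space of particles converges to $\Phi^*g_0$, and $\omega^\ep$ converges to $\bar\omega$, in $C([0,T],H^{s-1})$.
\item $U^\ep$ converges to $\bar U$ weakly-$*$ in $L^\infty([0,T],H^s)$.
\end{enumerate}
\end{theo}

\begin{thebibliography}{99}
\bibitem{Ar} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, Ann. Inst. Fourier 16 (1966).
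\bibitem{BB} J. B. Barbour, B. Bertotti, Mach's principle and the structure of dynamical theories, Proc. Roy. Soc. London A 382 (1982).
\bibitem{BEMT} J. D. Barrow, G. F. R. Ellis, R. Maartens, C. G. Tsagas, On the stability of the Einstein static universe, Class. Quantum Grav. 20 (2003).
\bibitem{BFW} L. Bernhardt, D. Fajman, Z. Wyatt, Nonlinear stability of Einstein-de Sitter universes, arXiv:2607.09326.
\bibitem{BK} G. Browning, H.-O. Kreiss, Problems with different time scales for nonlinear partial differential equations, SIAM J. Appl. Math. 42 (1982).
\bibitem{Eb} D. G. Ebin, The motion of slightly compressible fluids viewed as a motion with strong constraining force, Ann. of Math. 105 (1977).
\bibitem{Ed} A. S. Eddington, On the instability of Einstein's spherical world, Mon. Not. R. Astron. Soc. 90 (1930).
\bibitem{EE} G. F. R. Ellis, H. van Elst, Cosmological models (Carg\`ese lectures 1998), arXiv:gr-qc/9812046v5.
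\bibitem{CB} Y. Four\`es-Bruhat, Th\'eor\`emes d'existence en m\'ecanique des fluides relativistes, Bull. Soc. Math. France 86 (1958).
\bibitem{Fr} H. Friedrich, Evolution equations for gravitating ideal fluid bodies in general relativity, Phys. Rev. D 57 (1998).
\bibitem{Gi} G. W. Gibbons, The entropy and stability of the universe, Nucl. Phys. B 292 (1987).
\bibitem{HS} M. Had\v zi\'c, J. Speck, The global future stability of the FLRW solutions to the dust-Einstein system with a positive cosmological constant, J. Hyperbolic Differ. Equ. 12 (2015).
\bibitem{Ha} E. R. Harrison, Normal modes of vibrations of the universe, Rev. Mod. Phys. 39 (1967).
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, Comm. Pure Appl. Math. 34 (1981).
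\bibitem{Lo} G. Loeper, Quasi-neutral limit of the Euler-Poisson and Euler-Monge-Amp\`ere systems, Comm. Partial Differential Equations 30 (2005).
\bibitem{LKB} D. Lynden-Bell, J. Katz, J. Bi\v c\'ak, Mach's principle from the relativistic constraint equations, Mon. Not. R. Astron. Soc. 272 (1995).
\bibitem{Ol} T. A. Oliynyk, The Newtonian limit for perfect fluids, Comm. Math. Phys. 276 (2007).
\bibitem{OS} I. Ozsv\'ath, E. L. Sch\"ucking, The finite rotating universe, Ann. Physics 55 (1969).
\bibitem{Sc} C. Schmid, Mach's principle: exact frame-dragging via gravitomagnetism in perturbed Friedmann-Robertson-Walker universes with $K=(\pm1,0)$, arXiv:0801.2907.
\bibitem{Tr} J. Traschen, Constraints on stress-energy perturbations in general relativity, Phys. Rev. D 31 (1985).
\end{thebibliography}

\end{document}
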